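\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rational points of polynomial height in families of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a family of varieties over $\Q$ parametrized by affine space.
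We prove that for all integer parameters outside a set with a power-saving bound, every rational point of the fiber whose height is polynomial in the parameter lies on a subfamily with rationally connected generic fiber.
This extends Hilbert's irreducibility theorem to fibers of any dimension.
It follows that plane cubics admit no polynomial search bound, that almost all Calabi--Yau hypersurfaces have no rational point of polynomial height, and that almost all elliptic curves have no such point other than the origin.
The proof depends on Vojta's height inequality, a proof of which has recently been announced.
\end{abstract}

\maketitle

\section{Statement of results}\label{S:statements}

Fix $n \ge 1$.
Let $X$ be a locally closed subvariety of $\Aff^n \times \PP^N$ over $\Q$, viewed as a family of varieties $X_t \subseteq \PP^N$ with parameter $t \in \Aff^n$.
As in \cite{GHMS05}, a \defi{pseudo-section} of $X$ is an integral closed subvariety of $X$ that dominates $\Aff^n$ with rationally connected generic fiber.
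Here it is required to be defined over $\Q$.
The closure of a rational section is an example.
Call a point of $X(\Q)$ \defi{sporadic} if it lies on no pseudo-section.
Let $|t|$ be the maximum norm, let $H$ be the usual multiplicative height, and define
\[
 s(X,T,C) := \#\{\, t \in \Z^n : |t| \le T, \text{ and } X \text{ has a sporadic point } (t,x) \text{ with } H(x) \le T^C \,\}.
\]

Our results depend on Vojta's inequality for rational points over $\Q$, stated as (V) in Section~\ref{S:Vojta}.
A proof of (V) has been announced by OpenAI \cite{OAI26}.
That proof is not yet published and is not checked here, so we carry (V) as a hypothesis wherever it is used.

\begin{theorem}\label{T:main}
Assume \textup{(V)}.
For every $X$ and every $C \ge 1$ there exists $\delta>0$ such that
\[
 s(X,T,C) = O(T^{n-\delta}).
\]
In particular, if for some $C$ the $t \in \Z^n$ such that $X_t$ has a rational point of height at most $|t|^C$ have positive upper density, then $X$ has a pseudo-section.
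\end{theorem}

\begin{corollary}\label{C:hypersurfaces}
Assume \textup{(V)}.
\begin{enumerate}
\item[(i)] Fix $N \ge 1$, $d \ge N+1$, and $C \ge 1$.
Among the forms of degree $d$ in $\Z[x_0,\ldots,x_N]$ with coefficients in $[-T,T]$, the proportion having a zero in $\PP^N(\Q)$ of height at most $T^C$ is $O(T^{-\delta})$ for some $\delta>0$.
\item[(ii)] Plane cubics have no polynomial search bound.
That is, there is no $C$ such that for all $T \ge 2$, every integral ternary cubic form with coefficients in $[-T,T]$ having a zero in $\PP^2(\Q)$ has one of height at most $T^C$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{C:abelian}
Assume \textup{(V)}, and fix $C \ge 1$.
\begin{enumerate}
\item[(i)] Let $\calA$ be an abelian scheme over a dense open $B \subseteq \Aff^n_\Q$, and let $\hat h$ be the canonical height on its fibers given by a symmetric relatively ample line sheaf.
There exists $\delta>0$ such that for all but $O(T^{n-\delta})$ of the $t \in B(\Q) \cap \Z^n$ with $|t| \le T$, every $P \in \calA_t(\Q)$ with $\hat h(P) \le C \log T$ is the value of a section of $\calA \to B$.
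\item[(ii)] Fix $g \ge 1$.
Among the smooth curves
\[
 y^2 = x^{2g+1} + c_2 x^{2g-1} + \cdots + c_{2g+1}, \qquad c_i \in \Z, \quad |c_i| \le T^i,
\]
the proportion whose Jacobian has a nonzero rational point of canonical height at most $C \log T$ is $O(T^{-\delta})$ for some $\delta>0$.
\end{enumerate}
\end{corollary}

\begin{remark}\hfill\label{R:context}
\begin{enumerate}
\item[(a)]
If $X \to \Aff^n$ is finite, then the height condition is automatic for large $C$, and Theorem~\ref{T:main} is Hilbert's irreducibility theorem with a power saving.
In that case a better bound is known without (V): see \cite{Coh81} and \cite[Chapter~13]{Ser97}.
\item[(b)]
Graber, Harris, Mazur, and Starr proved that a proper family of complex varieties having a section over every curve in the base has a pseudo-section \cite{GHMS05}.
They asked for an arithmetic analogue, in which the hypothesis is that the fibers have points over all number fields \cite{GHMS04}.
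Theorem~\ref{T:main} does not answer that question as posed.
It reaches the same conclusion from a hypothesis that restricts the heights but involves only a positive proportion of the fibers over $\Z$.
\item[(c)]
The restriction on heights cannot be removed.
The family of all plane cubics has no pseudo-section, but a positive proportion of its members have a rational point \cite{Bha14}.
\item[(d)]
Quadratic forms have a polynomial search bound \cite{Cas55}, and so do cubic forms in at least $17$ variables \cite{BDE12}.
For plane cubics, the Birch and Swinnerton-Dyer conjecture suggests that the smallest point is often much larger; see \cite{Mas02} for the problem of search bounds.
We know of no published proof of Corollary~\ref{C:hypersurfaces}(ii).
\item[(e)]
Corollary~\ref{C:hypersurfaces}(i) includes the Calabi--Yau case $d=N+1$, and its range of degrees is sharp for $N \ge 4$.
Indeed, for $2 \le d \le N$ and $N \ge 4$, a positive proportion of the forms do have a zero of polynomial height, by \cite{BLS23} and \cite{PV04}.
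\item[(f)]
Statements like Corollary~\ref{C:abelian}(ii) were proved without (V), for particular values of $C$, by Le Boudec for $g=1$ \cite{LeB19} and by Laga and Thorne for all $g$ \cite{LT24}; the latter paper uses a naive height.
Here $C$ is arbitrary.
For $g=1$ the statement is far from vacuous, since a positive proportion of elliptic curves have rank~$1$ \cite{BS14}.
\item[(g)]
Several ideas in the proof come from earlier work.
Silverman used (V) on blowups to bound greatest common divisors \cite{Sil05}.
McKinnon used it to show that rational points repel each other, and deduced the Batyrev--Manin conjecture for K3 surfaces \cite{McK11}.
Fiber powers were introduced as a source of uniformity by Caporaso, Harris, and Mazur \cite{CHM97}, and were combined with (V) by Ih \cite{Ih02}.
Confining the points of one residue class to an auxiliary subvariety is the strategy of Heath-Brown's determinant method \cite{HB02}.
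\end{enumerate}
\end{remark}

The proof is an induction on $\dim X$ in which the auxiliary subvarieties depend on $T$, so we need a version of Theorem~\ref{T:main} that lets $X$ move.
From now on, a \defi{family} is a closed subvariety $\calX \subseteq \Lambda \times \Aff^n \times \PP^N$, where $\Lambda$ is a quasi-projective $\Q$-variety.
Its \defi{members} are the fibers $\calX_\lambda \subseteq \Aff^n \times \PP^N$ over the points $\lambda$ of $\Lambda$.
Call $\calX$ \defi{sparse} if for every $C \ge 1$ there exist $\delta, M>0$ such that
\begin{equation}\label{E:sparse}
 s(\calX_\lambda,T,C) \le M T^{n-\delta}
 \quad\text{for all $T \ge 2$ and all $\lambda \in \Lambda(\Q)$ with $H(\lambda) \le T^C$.}
\end{equation}

\begin{theorem}\label{T:uniform}
Assume \textup{(V)}. Then every family is sparse.
\end{theorem}

The main step is Proposition~\ref{P:congruent}.
After some reductions, it shows that points whose parameters are congruent modulo a prime of size about $T^\theta$ lie on a proper subvariety.
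The geometry of Section~\ref{S:positivity} lets us take $\theta<1$, so each residue class still contains enough parameters for the inductive hypothesis to save a power of $T$.

\section{Notation}\label{S:notation}

All fields have characteristic $0$.
Let $h:=\log H$.
Every quasi-projective variety is given an embedding in a projective space, and hence a height; for $\Aff^s$ we use the standard embedding in $\PP^s$.
If $\phi$ is a morphism of quasi-projective $\Q$-varieties, then
\begin{equation}\label{E:functorial}
 h(\phi(P)) = O(h(P)+1)
\end{equation}
for all rational points $P$ of its source.
Thus sparseness does not depend on the embedding of $\Lambda$.

If $X'$ is closed in $X$, then a point of $X'(\Q)$ that is sporadic for $X$ is sporadic for $X'$.
In particular, a finite union of sparse families over the same $\Lambda$ is sparse.

We write $K_Y$ for a canonical divisor on a normal variety $Y$, and $L_\infty$ for the hyperplane $\PP^n-\Aff^n$.
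An \defi{snc divisor} is a reduced divisor with simple normal crossings.
To \defi{shrink} an integral variety is to replace it by a dense open subvariety.

\section{Vojta's inequality}\label{S:Vojta}

Let $W$ be a smooth projective geometrically integral $\Q$-variety.
For a divisor $D$ on $W$, choose local Weil functions $\ell_{D,v}$ for the places $v$ of $\Q$, so that $h_D = \sum_v \ell_{D,v} + O(1)$ off the support of $D$.
Up to constants that vanish for almost all $v$, these functions are additive in $D$, compatible with pullback, and nonnegative for effective $D$.
The inequality that we use is the following case of \cite[Conjecture~3.4.3]{Voj87}.

\begin{itemize}
\item[(V)] \emph{Let $D$ be an snc divisor on $W$, let $A$ be a big divisor on $W$, and let $\epsilon>0$.
Then there is a dense open subvariety of $W$ all of whose rational points $P$ satisfy}
\[
 \ell_{D,\infty}(P) + h_{K_W}(P) \le \epsilon\, h_A(P) + O(1).
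\]
\end{itemize}

\begin{remark}
The result announced in \cite{OAI26} is the stronger inequality of \cite[Conjecture~2.3]{Voj98}, with truncated counting functions and points of bounded degree; see \cite[Appendix~A]{Man26}.
Alp\"oge has also announced a proof of Vojta's conjecture; see \cite[\S1.4]{Uni26}.
We need no uniformity or effectivity in (V) beyond what is stated above.
\end{remark}

\section{Rationally connected varieties}\label{S:RC}

We call a variety \defi{rationally connected} if it is geometrically integral and a smooth projective model of it becomes rationally connected over the algebraic closure.
Uniruledness too is meant geometrically.
A point is rationally connected and not uniruled.
We will use three standard facts.

\begin{itemize}
\item[(RC1)] If a dominant morphism of integral varieties has rationally connected generic fiber, then its fibers over some dense open subvariety are rationally connected \cite[IV.3]{Kol96}.
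\item[(RC2)] If in addition the target is rationally connected, then so is the source \cite[Corollary~1.3]{GHS03}.
\item[(RC3)] Every geometrically integral variety $Y$ has a dominant rational map $Y \dashrightarrow R$, defined over the ground field, with rationally connected generic fiber and with $R$ not uniruled.
This \defi{rational quotient} is unique up to birational equivalence, and commutes with field extension \cite[IV.5]{Kol96}, \cite[Corollary~1.4]{GHS03}.
\end{itemize}

\section{Positivity}\label{S:positivity}

For the terminology of the minimal model program, see \cite{KM98}.

\begin{lemma}\label{L:finite}
Let $Y$ be a smooth connected projective $\C$-variety of dimension $k \ge 1$.
Let $f\colon Y \to \PP^n$ be a morphism that is generically finite onto its image, and let $L$ be the pullback of a hyperplane.
Then $H^0(Y,K_Y+nL) \ne 0$, unless $f$ is a birational morphism onto $\PP^n$.
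\end{lemma}

\begin{proof}
Suppose that $k<n$.
Composing $f$ with a general linear projection gives a generically finite surjective morphism $Y \to \PP^k$.
Its ramification divisor lies in $|K_Y+(k+1)L|$, and $k+1 \le n$.

Suppose that $k=n$.
We show by induction on $n$ that $h^0(K_Y+nL) \ge \deg f -1$.
For $n=1$ this follows from Riemann--Roch.
For $n \ge 2$, the inverse image $Y_1$ of a general hyperplane is smooth and connected.
Kawamata--Viehweg vanishing gives $H^1(Y,K_Y+(n-1)L)=0$, so $H^0(Y,K_Y+nL)$ surjects onto $H^0(Y_1,K_{Y_1}+(n-1)L)$.
\end{proof}

\begin{proposition}\label{P:dichotomy}
Let $Y$ be a smooth connected projective $\C$-variety.
Let $f\colon Y \to \PP^n$ be a surjective morphism whose geometric generic fiber has no uniruled component, and let $L$ be the pullback of a hyperplane.
Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $K_Y+nL$ is pseudo-effective.
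\item[(ii)] $Y$ is birational over $\PP^n$ to $S \times \PP^n$, for some variety $S$ that is not uniruled.
\end{enumerate}
\end{proposition}

\begin{proof}
By the hypothesis on the fibers, the rational curves contracted by $f$ are contained in a countable union $Z$ of proper closed subvarieties of $Y$.

Assume that (i) fails.
Since $|L|$ is base point free, $nL$ is $\Q$-linearly equivalent to a boundary making $Y$ klt.
By \cite[Corollary~1.3.3]{BCHM10}, there is a $(K_Y+nL)$-minimal model program $Y \dashrightarrow Y'$ ending in a Mori fiber space $g \colon Y' \to S$.
Let $L'$ be the strict transform of $L$.
Then $Y'$ is $\Q$-factorial, $g$ has relative Picard number $1$, and $-(K_{Y'}+nL')$ is $g$-ample.
The effective divisor $L'$ has nonnegative degree on a general curve in a general fiber, so it is $g$-nef.
Hence
\begin{equation}\label{E:ample}
 -(K_{Y'}+kL') \text{ is $g$-ample for } 0 \le k \le n.
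\end{equation}
Let $Y^\circ$ be a common dense open subvariety of $Y$ and $Y'$.
Let $\Phi$ be a general fiber of $g$, and put $k:=\dim f(\Phi \cap Y^\circ)$.

We claim that $\dim \Phi = k$.
Suppose instead that $\dim \Phi>k$.
Choose a very general $y \in Y^\circ$, so that $y \notin Z$.
Let $L_1,\ldots,L_n$ be the pullbacks of general hyperplanes through $f(y)$.
Their sum is an snc divisor.
The steps of $Y \dashrightarrow Y'$ are also steps of a $(K_Y+\sum L_i)$-minimal model program, so $(Y',L'_1+\cdots+L'_n)$ is dlt \cite[Corollary~3.44]{KM98}.
Therefore $(Y',L'_1+\cdots+L'_k)$ is dlt.
Let $\Gamma$ be the component of $L'_1 \cap \cdots \cap L'_k$ through $y$, with $\Gamma:=Y'$ if $k=0$.
By adjunction for dlt pairs \cite[Theorems 4.16 and~4.19]{Kol13}, $\Gamma$ is normal and
\[
 (K_{Y'}+kL')|_\Gamma \sim_\Q K_\Gamma + \Delta_\Gamma
\]
for some effective $\Q$-divisor $\Delta_\Gamma$.

The restriction of $f$ to the fiber of $g$ through $y$ has rank $k$ at $y$, and the first $k$ hyperplanes cut its image transversally.
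So $\Gamma \to S$ is smooth at $y$, the components $G$ of its general fiber have dimension $\dim \Phi-k>0$, and $f$ is constant on each $G \cap Y^\circ$.
By \eqref{E:ample}, $K_G$ has negative degree on a general complete intersection curve in the normal variety $G$.
Hence $G$ is uniruled \cite{MM86}.
Thus a general point of $\Gamma \cap Y^\circ$ lies in $Z$.
This is impossible, since $\Gamma$ is irreducible and contains $y$.
The claim follows.

Let $\tilde\Phi \to \Phi$ be a resolution of singularities on which $f$ is a morphism.
An effective divisor in $|K_{\tilde\Phi}+nL|$ would push forward to show that $(K_{Y'}+nL')|_\Phi$ is $\Q$-linearly equivalent to an effective divisor, contrary to \eqref{E:ample}.
By Lemma~\ref{L:finite}, $\Phi \dashrightarrow \PP^n$ is birational.
So $(g,f) \colon Y \dashrightarrow S \times \PP^n$ is birational.
Finally, $S$ is birational to a general fiber of $f$, so it is not uniruled.
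\end{proof}

The next lemma passes from a generic fiber to the total space.
What matters for us is that the coefficient $r+1$ does not depend on $\dim W$.

\begin{lemma}\label{L:PS}
Let $W$ be a smooth projective geometrically integral $\Q$-variety, let $\lambda \colon W \to \PP^r$ be a morphism, and let $F$ be a divisor in the class $\lambda^*\OO(1)$.
Let $D$ be an snc divisor and $A$ an ample $\Q$-divisor on $W$.
If $K_W+D+A$ is big on the generic fiber of $W \to \lambda(W)$, then $K_W+D+A+(r+1)F$ is $\Q$-linearly equivalent to an effective divisor.
\end{lemma}

\begin{proof}
We may extend scalars to $\C$.
By Bertini's theorem, there is a boundary $\Delta \sim_\Q D+A$ such that $(W,\Delta)$ is log canonical.
Let $q$ be a sufficiently divisible positive integer, so that $\mathcal F := \lambda_* \OO(q(K_W+\Delta))$ is nonzero.
Put $e:=\dim \lambda(W)$.
For direct images of this kind, Popa and Schnell proved that $H^i(\mathcal F(l))=0$ for all $i>0$ and $l \ge q(e+1)-e$ \cite[Theorem~1.7]{PS14}.
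Since $e \le r$, Castelnuovo--Mumford regularity shows that $\mathcal F(q(r+1))$ is globally generated.
So it has a nonzero section.
\end{proof}

\section{Congruent points}\label{S:congruent}

In this section, $\Lambda \subseteq \Aff^r$ and $U \subseteq \Aff^s$ are smooth geometrically integral closed subvarieties over $\Q$, and
\[
 (\lambda,t) \colon U \longrightarrow \Lambda \times \Aff^n
\]
is a smooth morphism such that the generic fiber of $\lambda$ is geometrically integral.
Let $Y$ be a smooth projective compactification of this generic fiber on which $t$ extends to a morphism $f \colon Y \to \PP^n$, chosen so that the support $D_Y$ of $L:=f^*L_\infty$ is an snc divisor.
Write $U^m$ for the $m$-fold fiber power of $U$ \emph{over $\Lambda$}.
It is a smooth geometrically integral closed subvariety of $\Aff^{sm}$.

\begin{proposition}\label{P:congruent}
Assume \textup{(V)}, and suppose that $K_Y+nL$ is pseudo-effective.
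Then there exists $\theta \in (0,1)$ with the following property.
For every $C \ge 1$ there exist $m \ge 1$, a dense open $\Omega \subseteq U^m$, and $T_0 \ge 2$ such that, if $T \ge T_0$ and $p \ge T^\theta$ is prime, then no point $(P_1,\ldots,P_m) \in \Omega(\Q)$ satisfies all three of these conditions:
\begin{enumerate}
\item[(a)] $H(P_i) \le T^C$ and $P_i \in \Z_{(p)}^s$ for each $i$;
\item[(b)] $t(P_i) \in \Z^n$ and $|t(P_i)| \le T$ for each $i$;
\item[(c)] $t(P_1) \equiv \cdots \equiv t(P_m) \pmod p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a rational number $c \in (0,1]$ such that $cL \le D_Y$.
Then
\begin{equation}\label{E:log psef}
 K_Y + D_Y + (n-c)L \text{ is pseudo-effective.}
\end{equation}
Put $\theta := 1 - c/(2n)$.
Given $C$, use \eqref{E:functorial} to find $C_1$ such that $h(\lambda(Q)) \le C_1 \log T$ whenever $Q \in U(\Q)$, $T \ge 2$, and $H(Q) \le T^C$.
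Fix $m \ge 3$ so large that
\begin{equation}\label{E:m}
 mc/2 \ge n+3+(r+1)C_1.
\end{equation}

Choose a smooth projective compactification $W$ of $U^m$ such that
\begin{itemize}
\item $W-U^m$ is an snc divisor,
\item $\lambda$ extends to $\lambda\colon W \to \PP^r$, and $t$ on the $i$th factor extends to $t_i \colon W \to \PP^n$, and
\item the birational map from the generic fiber $W_\eta$ of $W \to \lambda(W)$ to $Y^m$ is a morphism.
\end{itemize}
Let $L_i := t_i^* L_\infty$, and let $D$ be the support of $\sum L_i$.
Fix an ample divisor $A$ on $W$.
By \eqref{E:functorial}, there is a constant $C_2 \ge 1$ such that $h_A(P) \le C_2 \log T$ for every $P=(P_1,\ldots,P_m)$ in $U^m(\Q)$ satisfying (a).
Fix a rational number $\epsilon$ with $0<\epsilon \le 1/(2C_2)$.

We will bound $h_{K_W+D}(P)$ from below and from above, for points $P$ that satisfy (a)--(c) and avoid finitely many proper closed subvarieties.
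These subvarieties and the $O(1)$ terms will not depend on $T$, $p$, or $P$.

\emph{The lower bound.}
The pullbacks of $D_Y$ to $Y^m$ add up to an snc divisor $D_{Y^m}$, whose reduced inverse image in $W_\eta$ is $D|_{W_\eta}$.
Logarithmic forms pull back to logarithmic forms, so $(K_W+D)|_{W_\eta}$ is the pullback of $K_{Y^m}+D_{Y^m}$ plus an effective divisor.
By \eqref{E:log psef}, $K_W+D+(n-c)\sum L_i$ is pseudo-effective on $W_\eta$, and it becomes big on $W_\eta$ after adding $\epsilon A$.
Apply Lemma~\ref{L:PS} with the ample $\Q$-divisor $(n-c)\sum L_i+\epsilon A$.
It shows that
\[
 h_{K_W+D}(P) + (n-c) \sum_{i=1}^m h(t(P_i)) + \epsilon\, h_A(P) + (r+1)\, h(\lambda(P)) \ge -O(1)
\]
for $P$ outside a fixed divisor.
By (b), $h(t(P_i)) \le \log T$.
Hence
\begin{equation}\label{E:lower}
 h_{K_W+D}(P) \ge -\left( (n-c)m + \tfrac12 + (r+1)C_1 \right) \log T - O(1).
\end{equation}

\emph{The upper bound.}
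Let $I$ be the ideal on $U^m$ generated by the coordinates of the differences $t_i-t_1$.
Since $U^m \to (\Aff^n)^m$ is smooth, $I$ defines a smooth subvariety of pure codimension $n(m-1)$.
Let $W'$ be a smooth projective compactification of the blowup $\Bl_I U^m$, with snc boundary, such that the map to $U^m$ extends to a morphism $\beta \colon W' \to W$.
Let $E$ be the closure in $W'$ of the exceptional divisor of the blowup, and let $D'$ be the support of $\beta^* D$.
Pulling back logarithmic forms again, and computing the discrepancy of the blowup, we obtain
\begin{equation}\label{E:discrepancy}
 K_{W'}+D' \sim \beta^*(K_W+D) + (n(m-1)-1)E + (\text{an effective divisor}).
\end{equation}
We may assume that $P$ is not in the center of the blowup, and view it as a point of $W'$.

We have $D' \le \beta^* \sum L_i$, and each $t(P_i)$ is integral.
So the finite places contribute only $O(1)$ to $h_{D'}(P)$.
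Therefore (V), applied to $W'$, $D'$, and the big divisor $\beta^*A$, gives
\begin{equation}\label{E:Vojta applied}
 h_{K_{W'}+D'}(P) \le \epsilon\, h_A(P) + O(1) \le \tfrac12 \log T + O(1)
\end{equation}
for $P$ in a dense open subvariety.

Next we estimate $h_E(P)$.
For a suitable positive integer $M_0$, spread $W'$ out to a projective $\Z[1/M_0]$-scheme on which $E$ extends to an effective Cartier divisor.
We can arrange for this scheme to contain, as an open subscheme, the blowup along $I$ of the closure of $U^m$ in $\Aff^{sm}_{\Z[1/M_0]}$, with $E$ restricting to the exceptional divisor.
Use this model to define $\ell_{E,v}$ for finite $v \nmid M_0$.
If $T$ is large, then $p \nmid M_0$.
By (a), $P$ extends to a $\Z_{(p)}$-point of the closure of $U^m$, and by properness this point lifts to the blowup.
By (c), the lift meets the exceptional divisor above $p$.
Thus $\ell_{E,p}(P) \ge \log p$.
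Since $E$ is effective,
\begin{equation}\label{E:gain}
 h_E(P) \ge \log p - O(1) \ge \theta \log T - O(1).
\end{equation}
Combining \eqref{E:discrepancy}, \eqref{E:Vojta applied}, and \eqref{E:gain}, and using $\theta<1$, we get
\begin{equation}\label{E:upper}
 h_{K_W+D}(P) \le \left( \tfrac12 + n + 1 - n\theta m \right) \log T + O(1).
\end{equation}

Let $\Omega$ be the complement in $U^m$ of the closed subvarieties excluded above.
Since $n\theta-(n-c)=c/2$, a point of $\Omega(\Q)$ satisfying (a)--(c) would, by \eqref{E:lower} and \eqref{E:upper}, force
\[
 (mc/2) \log T \le \left( n+2+(r+1)C_1 \right) \log T + O(1).
\]
For large $T$ this contradicts \eqref{E:m}.
\end{proof}

\section{Reductions}\label{S:reductions}

We prove Theorem~\ref{T:uniform} by induction on the largest dimension of a member of the family.
The empty family is sparse.
Throughout this section and the next, we fix $\nu \ge 0$ and make the inductive hypothesis
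\begin{equation}\label{E:induction}
 \text{every family whose members have dimension less than $\nu$ is sparse.}
\end{equation}
Let $\calX$ be a family over $\Lambda$ whose members have dimension at most $\nu$.

\begin{lemma}\label{L:components}
It suffices to treat the case in which all members of $\calX$ are geometrically integral.
\end{lemma}

\begin{proof}
Suppose that this case is known.
By noetherian induction on $\calX$, we may assume that $\calX$ is integral and that each of its proper closed subvarieties is sparse.
So we need only count points in some dense open $U \subseteq \calX$.
We may also assume that $\Lambda$ is integral and that $\calX$ dominates it.

Let $\Lambda'$ be the normalization of a dense affine open subvariety of $\Lambda$ in the algebraic closure of $\Q(\Lambda)$ in $\Q(\calX)$.
For $U$ small enough, $U \to \Lambda$ lifts to a morphism $\mu \colon U \to \Lambda'$.
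Let $\calX'$ be the closure of the resulting copy of $U$ in $\Lambda' \times \Aff^n \times \PP^N$.
The generic fiber of $\calX' \to \Lambda'$ is geometrically integral.
After shrinking $\Lambda'$ and $U$, so is every fiber.
Each member of $\calX'$ is contained in the corresponding member of $\calX$, so $\calX'$ is sparse by our supposition.

A point $P \in U_\lambda(\Q)$ lies on $\calX'_{\mu(P)}$.
The number of possibilities for $\mu(P) \in \Lambda'(\Q)$ is bounded independently of $\lambda$.
The coordinates of $\mu(P)$ satisfy fixed monic equations whose coefficients are regular functions of $\lambda$, so $h(\mu(P))=O(h(\lambda)+1)$.
Thus \eqref{E:sparse} for $\calX'$, with a larger $C$, gives the required bound.
\end{proof}

Assume now that all members are geometrically integral, and fix $C$.
By noetherian induction on $\Lambda$, it is enough to prove \eqref{E:sparse} after shrinking $\Lambda$, in the case where $\Lambda$ is integral.
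The shrinking may depend on $C$.
So we may assume that $\Lambda$ is smooth and affine and that $\calX \to \Lambda$ is flat; then $\calX$ is integral.
We may assume that $\Lambda$ is geometrically integral, since otherwise $\Lambda(\Q)$ is empty.
By \eqref{E:induction}, we may assume that all members have dimension exactly $\nu$.

If $U \subseteq \calX$ is dense and open, then after shrinking $\Lambda$ the members of $\calX-U$ have dimension less than $\nu$.
By \eqref{E:induction}, \emph{it is therefore enough to count sporadic points lying in $U$}.

\begin{lemma}\label{L:easy cases}
The bound \eqref{E:sparse} holds after shrinking $\Lambda$ in each of the following cases.
\begin{enumerate}
\item[(i)] The morphism $\calX \to \Lambda \times \Aff^n$ is not dominant.
\item[(ii)] It is dominant, and its geometric generic fiber has a uniruled component.
\item[(iii)] There is a birational map $\calX \dashrightarrow \calR \times \Aff^n$ over $\Lambda \times \Aff^n$, for some variety $\calR$ over $\Lambda$.
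\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}
\item[(i)]
Some nonzero polynomial $G \in \OO(\Lambda)[t]$ vanishes on $\calX$.
Shrink $\Lambda$ so that $G(\lambda,\cdot) \ne 0$ for every $\lambda$.
Then $G(\lambda,\cdot)$ has $O(T^{n-1})$ integer zeros with $|t| \le T$, uniformly in $\lambda$.

\item[(ii)]
Let $K$ be the algebraic closure of $\Q(\Lambda \times \Aff^n)$ in $\Q(\calX)$.
Then $\Q(\calX)$ is the function field of a geometrically integral uniruled $K$-variety.
Apply (RC3) to this variety, and choose a model of the quotient.
We obtain an integral family $\calY \subseteq \Lambda \times \Aff^n \times \PP^{N'}$ with $\dim \calY<\dim \calX$, and a dominant rational map $\rho \colon \calX \dashrightarrow \calY$ over $\Lambda \times \Aff^n$ with rationally connected generic fiber.
By (RC1), there are dense open $U \subseteq \calX$ and $V \subseteq \calY$ such that $\rho \colon U \to V$ is smooth and surjective with rationally connected fibers.

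Let $P \in U_\lambda(\Q)$, and suppose that $\rho(P)$ lies on a pseudo-section $Z$ of $\calY_\lambda$.
Then $\rho^{-1}(Z \cap V)$ is integral and contains $P$.
Its generic fiber over $\Aff^n$ is rationally connected, by (RC2).
So its closure is a pseudo-section of $\calX_\lambda$ through $P$.
Thus $\rho$ takes sporadic points to sporadic points.
It preserves $t$, and its effect on heights is bounded by \eqref{E:functorial}.
After shrinking $\Lambda$, the family $\calY$ is sparse by \eqref{E:induction}, and the bound follows.

\item[(iii)]
Choose $U$ on which the birational map is an open immersion $(\sigma,t)$.
For $P \in U_\lambda(\Q)$, the fiber of $\sigma$ through $P$ lies in $\calX_\lambda$ and maps isomorphically to a dense open subvariety of $\Aff^n$.
Its closure is a pseudo-section, so $U_\lambda$ contains no sporadic point.
\qedhere
\end{enumerate}
\end{proof}

\section{Counting}\label{S:counting}

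\begin{proof}[Proof of Theorem~\ref{T:uniform}]
We continue with $\calX$, $\Lambda$, and $C$ as in Section~\ref{S:reductions}, and may assume that none of the cases of Lemma~\ref{L:easy cases} applies.
Choose a dense affine open $U \subseteq \calX$ that is smooth over $\Lambda \times \Aff^n$, and a closed embedding $U \subseteq \Aff^s$.
Let $Y$, $f$, and $L$ be as in Section~\ref{S:congruent}.

Embed $\Q(\Lambda)$ in $\C$.
Since cases (i) and (ii) of Lemma~\ref{L:easy cases} are excluded, Proposition~\ref{P:dichotomy} applies to $Y_\C$.
Suppose that its second alternative holds.
Then $Y_\C \dashrightarrow S$ is the rational quotient of $Y_\C$.
By (RC3), the rational quotient $\sigma \colon Y \dashrightarrow R$ over $\Q(\Lambda)$ then makes $(\sigma,f) \colon Y \dashrightarrow R \times \PP^n$ birational.
This is the excluded case (iii).
Hence $K_Y+nL$ is pseudo-effective.

By \eqref{E:functorial}, there is a constant $C'$ such that each point of $U(\Q)$ relevant to \eqref{E:sparse} has height at most $T^{C'}$ in $\Aff^s$.
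Apply Proposition~\ref{P:congruent} with $C'$ to obtain $\theta$, $m$, $\Omega$, and $T_0$.

For $0 \le j \le m$, let $\Omega_j \subseteq U^j$ be the image of $\Omega$ under projection to the first $j$ factors, where $U^0:=\Lambda$.
These projections are smooth, so $\Omega_j$ is dense and open.
It is enough to prove \eqref{E:sparse} for $\lambda \in \Omega_0(\Q)$.
For $j<m$, define a family over $\Omega_j$ by
\[
 \calX_j := (\Omega_j \times_\Lambda \calX) - \Omega_{j+1}.
\]
Since $\Omega_{j+1} \to \Omega_j$ is surjective, every member of $\calX_j$ is a proper closed subvariety of a geometrically integral member of $\calX$.
So it has dimension less than $\nu$.
The same is true for the rescaled family
\[
 \calX_j' := \{\, (\mu,a,b;u,x) : (\mu;a+bu,x) \in \calX_j \,\}
\]
over $\Omega_j \times \Aff^n \times \G_m$, in which $u \in \Aff^n$ takes the place of $t$.
By \eqref{E:induction}, $\calX_0',\ldots,\calX_{m-1}'$ are sparse.

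Now fix $T$, and $\lambda \in \Omega_0(\Q)$ with $H(\lambda) \le T^C$.
We may assume that $T$ is large, since \eqref{E:sparse} is trivial for bounded $T$.
Let $\Sigma$ be the set of sporadic points $(t,x)$ of $\calX_\lambda$ that lie in $U$ and satisfy $t \in \Z^n$, $|t| \le T$, and $H(x) \le T^C$.
Choose $\lfloor C'/\theta \rfloor+1$ distinct primes in $[T^\theta,2T^\theta]$.
The common denominator of the coordinates in $\Aff^s$ of a point of $\Sigma$ is at most $T^{C'}$, so it is not divisible by all of these primes.
Thus $\Sigma$ is the union of the $O(T^{n\theta})$ sets
\[
 \Sigma_{p,a} := \{\, P \in \Sigma \cap \Z_{(p)}^s : t(P) \equiv a \pmod p \,\},
\]
where $p$ is one of the chosen primes and $a \in \{0,\ldots,p-1\}^n$.

Fix $p$ and $a$.
Let $j \le m$ be the largest integer such that $(\Sigma_{p,a})^j$ meets $\Omega_j$, the zeroth power being $\{\lambda\}$.
Proposition~\ref{P:congruent} says that $j<m$.
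Choose $\mu \in (\Sigma_{p,a})^j \cap \Omega_j$.
By maximality of $j$, the whole set $\Sigma_{p,a}$ lies on the member of $\calX_j$ above $\mu$.

Substitute $t=a+pu$.
This is an automorphism of $\Aff^n_\Q$, so it preserves pseudo-sections.
It therefore carries $\Sigma_{p,a}$ to a set of sporadic points of the member of $\calX_j'$ above $(\mu,a,p)$.
These points have $u \in \Z^n$ and $|u| \le T':=2T^{1-\theta}$.
Since $T \le (T')^{1/(1-\theta)}$, the heights of $x$ and of $(\mu,a,p)$ are at most $(T')^{C''}$, for a constant $C''$ independent of $T$, $\lambda$, $p$, and $a$.
Sparseness of the finitely many $\calX_j'$ now gives $\delta'>0$ such that $\Sigma_{p,a}$ accounts for $O((T')^{n-\delta'})$ values of $t$, with $\delta'$ and the implied constant likewise independent of these data.
Summing over $p$ and $a$, we find that $\Sigma$ accounts for
\[
 O\!\left( T^{n\theta} \, T^{(1-\theta)(n-\delta')} \right) = O\!\left( T^{n-(1-\theta)\delta'} \right)
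\]
values of $t$.
This finishes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\overline X$ be the closure of $X$ in $\Aff^n \times \PP^N$.
A pseudo-section of $\overline X$ that meets $X$ intersects it in a pseudo-section of $X$.
So $s(X,T,C) \le s(\overline X,T,C)$.
Apply Theorem~\ref{T:uniform} to $\overline X$, with $\Lambda$ a point.
If $X$ has no pseudo-section, then all its rational points are sporadic, which gives the last assertion.
\end{proof}

\section{Hypersurfaces}\label{S:hypersurfaces}

\begin{lemma}\label{L:no pseudo-section}
If $d \ge N+1$, then the universal hypersurface of degree $d$ in $\PP^N$, over the affine space $\Aff^n$ of forms, has no pseudo-section.
\end{lemma}

\begin{proof}
We use a theorem of Hogadi and Xu \cite[Theorem~1.2]{HX09}, which extends work of Koll\'ar \cite{Kol07}: if a proper dominant morphism from an integral variety to a smooth variety has rationally connected generic fiber, then the fiber above each rational point contains a geometrically irreducible subvariety.
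Suppose that there is a pseudo-section, and apply this theorem to a resolution of it.
We find that every hypersurface of degree $d$ in $\PP^N_\Q$ contains a geometrically irreducible $\Q$-subvariety.

Let $\alpha$ be an algebraic number of degree $d$, with conjugates $\alpha_1,\ldots,\alpha_d$, and consider
\[
 \prod_{j=1}^d (x_0 + \alpha_j x_1 + \cdots + \alpha_j^N x_N) = 0.
\]
A geometrically irreducible $\Q$-subvariety of this hypersurface lies in one of the $d$ hyperplanes, and hence by Galois conjugation in all of them.
Since $d \ge N+1$, a Vandermonde determinant shows that the hyperplanes have no common point.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:hypersurfaces}]
Part (i) follows from Theorem~\ref{T:main} and Lemma~\ref{L:no pseudo-section}.
Bhargava proved that, when integral ternary cubic forms are ordered by the largest absolute value of a coefficient, those with a zero in $\PP^2(\Q)$ have positive lower density \cite{Bha14}.
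By (i), for each $C$ those with a zero of height at most $T^C$ have density~$0$.
This proves (ii).
\end{proof}

\section{Abelian varieties}\label{S:abelian}

\begin{proof}[Proof of Corollary~\ref{C:abelian}(i)]
Since $B$ is smooth, every rational section of $\calA \to B$ extends to a section.
So we may shrink $B$, at a cost of $O(T^{n-1})$ parameters.
Use a power of the given line sheaf to embed $\calA$ in $B \times \PP^N$; replacing the line sheaf by this power only rescales $\hat h$.
The Silverman--Tate theorem \cite[Theorem~A]{Sil83} gives
\begin{equation}\label{E:Silverman-Tate}
 |\hat h(P) - h(P)| = O(h(t)+1) \qquad \text{for } P \in \calA_t(\Q) \subseteq \PP^N(\Q).
\end{equation}
Thus $|t| \le T$ and $\hat h(P) \le C \log T$ imply $H(P) \le T^{C'}$ for a constant $C'$.
An abelian variety contains no rational curve, so every pseudo-section of $\calA$ is the image of a section.
Now apply Theorem~\ref{T:main}.
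\end{proof}

\begin{lemma}\label{L:generic Jacobian}
Let $J$ be the Jacobian of $y^2 = x^{2g+1} + c_2 x^{2g-1} + \cdots + c_{2g+1}$ over the rational function field $K:=\C(c_2,\ldots,c_{2g+1})$.
Then $J(K)=0$.
\end{lemma}

\begin{proof}
Solving for $c_{2g+1}$ shows that the total space of the curve is rational.
So it has no nonconstant rational map to a complex abelian variety, and hence $J$ has no nonzero constant isogeny factor.
By the Lang--N\'eron theorem, $J(K)$ is finitely generated.

Let $z \in \C^\times$ act by $(x,y,c_i) \mapsto (z^2x,z^{2g+1}y,z^{2i}c_i)$.
This induces an action on the group $J(K)$.
The action is trivial, because $\C^\times$ is divisible and the automorphism group of $J(K)$ is residually finite.
But $z=-1$ acts as multiplication by $-1$, so $2J(K)=0$.
The polynomial in $x$ has odd degree and is irreducible over $K$, so $J(K)$ has no point of order $2$.
\end{proof}

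\begin{proof}[Proof of Corollary~\ref{C:abelian}(ii)]
Put $n:=2g$.
Embed the family of Jacobians in $B \times \PP^N$ as above, with $B$ dense and open in $\Aff^n$.
The parameters outside $B$ form a proportion $O(1/T)$ of the box $|c_i| \le T^i$.
Let $X$ be the closure of the family in $\Aff^n \times \PP^N$.
By Lemma~\ref{L:generic Jacobian}, every nonzero rational point of a fiber above $B(\Q)$ is sporadic for $X$.

Let $v$ be the volume of the box, and cover the box by $O(v/T^n)$ cubes $a+[-T,T]^n$ with $a \in \Z^n$ and $|a| \le T^{2g+1}$.
Apply Theorem~\ref{T:uniform} to the family of translates $\{(a;t,x) : (a+t,x) \in X\}$ over $\Lambda=\Aff^n$.
In view of \eqref{E:Silverman-Tate}, each cube contains $O(T^{n-\delta})$ parameters in $B$ whose Jacobian has a nonzero rational point with $\hat h \le C \log T$.
The total is $O(vT^{-\delta})$.
\end{proof}

\section{Open questions}\label{S:questions}

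\begin{enumerate}
\item[(i)]
Can the $\delta$ in Theorem~\ref{T:main} be chosen independently of $C$?
In our proof it depends on the auxiliary families $\calX_j$, and these depend on $C$.
\item[(ii)]
Does $s(X,T,C)=o(T^n)$ still hold when the height bound $T^C$ is replaced by $\exp(T^\gamma)$, for some $\gamma>0$ depending on $X$?
\item[(iii)]
Can Corollary~\ref{C:hypersurfaces}(i) be proved for plane cubics without (V)?
\end{enumerate}

\begin{thebibliography}{GHMS05}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDE12]{BDE12}
T.~D. Browning, R.~Dietmann, and P.~D.~T.~A. Elliott, \emph{Least zero of a cubic form}, Math. Ann. \textbf{352} (2012), 745--778.

\bibitem[Bha14]{Bha14}
M.~Bhargava, \emph{A positive proportion of plane cubics fail the Hasse principle}, arXiv:1402.1131.

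\bibitem[BLS23]{BLS23}
T.~Browning, P.~Le Boudec, and W.~Sawin, \emph{The Hasse principle for random Fano hypersurfaces}, Ann. of Math. (2) \textbf{197} (2023), 1115--1203.

\bibitem[BS14]{BS14}
M.~Bhargava and C.~Skinner, \emph{A positive proportion of elliptic curves over $\Q$ have rank one}, J. Ramanujan Math. Soc. \textbf{29} (2014), 221--242.

\bibitem[Cas55]{Cas55}
J.~W.~S. Cassels, \emph{Bounds for the least solutions of homogeneous quadratic equations}, Proc. Cambridge Philos. Soc. \textbf{51} (1955), 262--264.

\bibitem[CHM97]{CHM97}
L.~Caporaso, J.~Harris, and B.~Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem[Coh81]{Coh81}
S.~D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. (3) \textbf{43} (1981), 227--250.

\bibitem[GHMS04]{GHMS04}
T.~Graber, J.~Harris, B.~Mazur, and J.~Starr, \emph{Arithmetic questions related to rationally connected varieties}, The legacy of Niels Henrik Abel, Springer, 2004, 531--542.

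\bibitem[GHMS05]{GHMS05}
T.~Graber, J.~Harris, B.~Mazur, and J.~Starr, \emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 671--692.

\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HB02]{HB02}
D.~R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem[HX09]{HX09}
A.~Hogadi and C.~Xu, \emph{Degenerations of rationally connected varieties}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3931--3949.

\bibitem[Ih02]{Ih02}
S.~Ih, \emph{Height uniformity for algebraic points on curves}, Compositio Math. \textbf{134} (2002), 35--57.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

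\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol07]{Kol07}
J.~Koll\'ar, \emph{A conjecture of Ax and degenerations of Fano varieties}, Israel J. Math. \textbf{162} (2007), 235--251.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[LeB19]{LeB19}
P.~Le Boudec, \emph{A statistical view on the conjecture of Lang about the canonical height on elliptic curves}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[LT24]{LT24}
J.~Laga and J.~A. Thorne, \emph{100\% of odd hyperelliptic Jacobians have no rational points of small height}, preprint, 2024.

\bibitem[Man26]{Man26}
\emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749.

\bibitem[Mas02]{Mas02}
D.~W. Masser, \emph{Search bounds for Diophantine equations}, A panorama of number theory or the view from Baker's garden, Cambridge Univ. Press, 2002, 247--259.

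\bibitem[McK11]{McK11}
D.~McKinnon, \emph{Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces}, Bull. Lond. Math. Soc. \textbf{43} (2011), 1111--1118.

\bibitem[MM86]{MM86}
Y.~Miyaoka and S.~Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. (2) \textbf{124} (1986), 65--69.

\bibitem[OAI26]{OAI26}
OpenAI, preprint on Vojta's truncated height inequality, 2026, Theorem~A; cited from \cite[Appendix~A]{Man26}.

\bibitem[PS14]{PS14}
M.~Popa and C.~Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[PV04]{PV04}
B.~Poonen and J.~F. Voloch, \emph{Random Diophantine equations}, Arithmetic of higher-dimensional algebraic varieties, Progr. Math. 226, Birkh\"auser, 2004, 175--184.

\bibitem[Ser97]{Ser97}
J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Sil83]{Sil83}
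J.~H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem[Sil05]{Sil05}
J.~H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem[Uni26]{Uni26}
\emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem[Voj87]{Voj87}
P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem[Voj98]{Voj98}
P.~Vojta, \emph{A more general $abc$ conjecture}, Internat. Math. Res. Notices (1998), no.~21, 1103--1116.

\end{thebibliography}

\end{document}
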